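# Schubert varieties and content maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in terms of inversion triples, for the Schubert variety $X_w$ to be smooth, where $w$ is any element of any simply laced Coxeter group. Green and Losonczy found such a condition for freely braided elements of finite groups. We also characterise rational smoothness by a count applied to $w$ and to its patterns of rank three. Both results hold for all Kac–Moody groups with a symmetric Cartan matrix.

## Introduction

An *inversion triple* of an element $w$ of a simply laced Coxeter group is a set of inversions of the form $\{\alpha,\beta,\alpha+\beta\}$. It is *contractible* if it occurs consecutively in the ordering of the inversions given by some reduced expression, and $w$ is *freely braided* if its $N(w)$ contractible triples are pairwise disjoint. Green and Losonczy [11, Theorem 3.2] proved that, for a freely braided element of a finite group, $X_w$ is smooth if and only if $\ell(w)-N(w)=\#\operatorname{supp}(w)$. Their theorem extends the simply laced case of a result of Fan [9], and Losonczy [15] later treated the larger class of maximally clustered elements.

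In this paper, we remove both the free braidedness of $w$ and the finiteness of the group. Smoothness is characterised by pattern avoidance in type $A$ by Lakshmibai–Sandhya [13], in all finite types by Billey–Postnikov [3], and in affine type $A$ by Billey–Crites [2] and Richmond–Slofstra [20]. The criteria of Carrell–Peterson and Kumar [4, 12] apply to every Kac–Moody group, but they involve the Bruhat interval below $w$ or the nil Hecke ring. For groups avoiding certain parabolic subgroups of rank three, Richmond–Slofstra [17] showed that a few Betti numbers decide rational smoothness. The groups they exclude include all those containing a parabolic subgroup of type $A_3$.

Our criteria involve only the $\ell(w)$ inversions of $w$. Let $H(w)$ be the number of inversions that are the highest root of an inversion triple; this equals $N(w)$ when $w$ is freely braided. Theorem 4.3 states that $X_w$ is smooth if and only if
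$$\ell(w)-H(w)=\#\operatorname{supp}(w)$$
and no four inversion triples form a "square", that is, a 4-cycle without a chord in the sense of Definition 1.2. It also states that $X_w$ is rationally smooth if and only if a weaker form of this equation holds for $w$ and for its patterns of rank three. As a consequence, the theorem of Green and Losonczy holds unchanged in every simply laced Coxeter group (Corollary 4.4).

The proofs use no computer calculation, and they do not rely on the known description of smooth Schubert varieties in finite type. We do not treat nonsymmetric Cartan matrices, for which the criterion for rational smoothness is false (Remark 4.6).

## 1. Preliminaries

Let $W$ be the Weyl group of a symmetric generalized Cartan matrix $(a_{st})_{s,t\in S}$. The order $m_{st}$ of $st$ is $2$, $3$ or $\infty$ according as $a_{st}$ is $0$, $-1$ or at most $-2$, and $W$ is *simply laced* if the last case does not occur. Let $V$ be the real vector space with basis $\{\alpha_s\}$ and form $(\alpha_s,\alpha_t)=a_{st}$. Let $\Phi=\Phi^+\cup\Phi^-$ be the set of real roots, and let $\operatorname{ht}$ denote height. For $J\subseteq S$, we use the standard notation $V_J$, $\Phi_J$, $W_J$, $W^J$ and $w_0(J)$.

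The *inversion set* $\Phi(w)=\Phi^+\cap w^{-1}\Phi^-$ spans $V_{\operatorname{supp}(w)}$ and contains every root in the cone that it generates. Reading a reduced expression from right to left orders $\Phi(w)$ into a *root sequence*. If $w=vu$ is a reduced product, then
$$u\Phi(w)=\Phi(v)\sqcup-\Phi(u^{-1}).\tag{1}$$
The isometry $-w$ maps $\Phi(w)$ onto $\Phi(w^{-1})$ and reverses root sequences. An appeal to symmetry will refer to this map.

We need the following results of Dyer [5, 6, 8].

- A reflection subgroup, with root system $\Psi$, is a Coxeter group $W_\Psi$. Its simple roots are characterised as positive roots that generate it and have pairwise nonpositive products.
- The set $\Phi(w)\cap\Psi$ is the inversion set of an element $w_\Psi\in W_\Psi$, and root sequences for $w$ restrict to root sequences for $w_\Psi$.
- The roots in a plane spanned by two roots form a system of rank two. A finite set of positive roots is an inversion set if and only if it meets each such system in an inversion set of that system.

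A *line* of $w$ is the intersection of $\Phi(w)$ with a plane, provided that it has at least two elements, which we call its *points*. Every line is of one of the following kinds:

1. two orthogonal roots;
2. an inversion triple $y,\ y+c,\ c$;
3. a sequence $\lambda_0,\dots,\lambda_k$ with $(\lambda_{j-1},\lambda_j)=m\ge1$ and $\lambda_{j-1}+\lambda_{j+1}=m\lambda_j$, where $m\ge2$ if $k\ge2$.

In the third kind, the points form an initial segment of the positive roots of the plane. Their products are at least $m$, their heights increase, and every root sequence lists them in the given order. We write $\lambda_i\to\lambda_j$ for $i<j$, and we call the line *long* if $k\geq2$.

Thus two inversions with positive product either lie in a triple or are joined by an arrow. Any two inversions satisfy $(y,c)\ge-1$, with equality exactly when $y+c$ is an inversion; we then call them *partners*. It follows that

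$$\text{a partner of a sum }a+b\text{ of partners is a partner of one of }a,b\text{ and is orthogonal to the other.}\tag{2}$$

The next lemma is due to Dyer [8]. We include a short proof.

**Lemma 1.1.** *Let $w=xsy$ be a reduced product with $s\in S$, and let $\beta=y^{-1}\alpha_s$. If $xy$ is reduced, then $\beta$ spans an extreme ray of the cone generated by $\Phi(w)$. Otherwise, $\beta$ is an interior point of a line of $w$.*

*Proof.* We have $y\Phi(w)=-\Phi(y^{-1})\sqcup\{\alpha_s\}\sqcup s\Phi(x)$, and $xy$ is reduced exactly when $\Phi(x)$ and $\Phi(y^{-1})$ are disjoint. If $\eta$ lies in both, then $-\eta$ and $s\eta$ lie in $y\Phi(w)$. Their sum is a multiple of $\alpha_s$, and the multiple is positive because the cone is pointed.

If the two sets are disjoint, choose $\kappa>0$ so that $f=\operatorname{ht}\circ y^{-1}-\kappa\operatorname{ht}\circ x$ vanishes on $\alpha_s$. Then $f$ is $s$-invariant and is positive on $\Phi(x)$ and on $-\Phi(y^{-1})$. It is therefore positive on $y\Phi(w)\setminus\{\alpha_s\}$. ∎

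The inversions on extreme rays will be called *vertices*. An inversion is *indecomposable* if it is not the highest root of a triple. Let $M(w)$ be the number of inversions that are interior points of lines. By Lemma 1.1, $\ell(w)-M(w)$ counts both the vertices and the elements covered by $w$ in the Bruhat order. Since the vertices span $V_{\operatorname{supp}(w)}$, we have
$$\ell(w)-H(w)\ \ge\ \ell(w)-M(w)\ \ge\ \#\operatorname{supp}(w).$$

**Definition 1.2.** The element $w$ is *content maximal* if $\ell(w)-H(w)=\#\operatorname{supp}(w)$, and *weakly content maximal* if $\ell(w)-M(w)=\#\operatorname{supp}(w)$.

A *square* of $w$ consists of distinct inversions $y,z,c,c'$ such that

- $y+c$, $y+c'$, $z+c$ and $z+c'$ are inversions;
- $z-y$ is a root;
- neither $\{y,z\}$ nor $\{c,c'\}$ is contained in an inversion triple.

A root subsystem is *full* if it contains all the roots in the plane spanned by any two of its roots. A *rank three pattern* of $w$ is an element $w_\Psi$, where $\Psi$ is full and has three simple roots. We identify a pattern with its inversion set. The next lemma allows us to speak of the pattern *generated* by three linearly independent inversions.

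**Lemma 1.3.** *The smallest full subsystem $\Psi$ containing three linearly independent roots has rank three.*

*Proof.* Let $\tilde V$ be the vector space with the simple roots of $\Psi$ as a basis, and lift $\Psi$ to the root system of $W_\Psi$ in $\tilde V$. A subsystem of rank two lifts into a plane. Hence the roots of $\Psi$ whose lifts lie in the span of the three given lifts form a full subsystem. This must be $\Psi$, so $\dim\tilde V=3$. ∎

## 2. Elements of rank three

The following proof starts from the Grassmannian factorization used by Richmond and Slofstra [17], whose results cover some of the groups considered here.

**Proposition 2.1.** *Suppose that $W$ has rank three, and let $w$ be weakly content maximal with support $S$. Then $\Phi(w)$ is of one of the following types.*

(I) *Some root sequence consists of a line followed by one further point, or of two lines in succession, the last point of the first being the first point of the second.*

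(II) *$\Phi(w)$ is the set of all positive roots of type $A_3$.*

(III) *$\Phi(w)=\{b,\,d,\,b+d,\,x,\,b',\,b'+d\}$, where $b+d+b'=mx$ with $m\ge2$. The long lines are $b\to x\to b'+d$ and $b+d\to x\to b'$.*

(IV) *$W$ is of type $\tilde A_2$, with minimal positive null root $\delta$, and $\Phi(w)=\{e\}\cup\{\lambda_j,\ \lambda_j+e:0\le j\le k\}$, where $\lambda_j=\lambda_0+j\delta$ and $k\ge2$. For $i<j$, each of $\lambda_i,\lambda_i+e$ has an arrow to each of $\lambda_j,\lambda_j+e$.*

*Proof.* We view the cone of $\Phi(w)$ as a triangle. Reading a reduced expression from the right, let $J$ consist of the first two generators to appear. Write $w=vu$ with $v\in W^J$ and $u\in W_J$. Then $\Phi(u)$ is a side of the triangle, so only one vertex lies outside it. By Lemma 1.1, the first letter is the only letter of a reduced expression for $v$ that can be deleted from $w$ so as to leave a reduced expression. In particular, $v$ has only one left descent.

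If $\ell(v)=1$, we have type I. Otherwise, $v$ begins with $rs$, say. Write $v=yv'$, where $y=rs\cdots$ is the longest prefix of $v$ in $W_{\{r,s\}}$. The inversions sent into $V_{\{r,s\}}$ by $w$ form a second side of the triangle, which meets $\Phi(u)$ in one point. The longest prefix of $w$ in $W_{\{r,s\}}$ is therefore $yr'$ for some $r'\in\{r,s\}$, and $r'$ is a left descent of $v'u$. If $v'=1$, we again have type I.

Assume that $v'=tv''$, where $t$ is the third generator. Both $r'$ and $t$ are left descents of $v'u$, so $m_{r't}\le3$. Moreover, $v''u$ has the prefix $r'$, and it has the prefix $r't$ if $m_{r't}=3$. Since $t$ cannot be deleted, $y\cdot v''u$ is not reduced. This forces $m_{rs}=3$, $y=rs$ and $r'=r$, and it forces $v''u$ to have the prefix $rs$.

**Case 1:** $m_{rt}=2$.

Here $m_{st}\ge3$, since $t$ is not a left descent of $v$. The element $rstrs=sr\cdot sts$ is of type I. The element $rst\cdot rsr$ is of type II if $m_{st}=3$, and otherwise of type III: in the description (1), take $b=-\alpha_s$, $d=-\alpha_r$ and $x=\alpha_t$. If $m_{st}=3$ or $v''=1$, then $w$ is one of these two elements.

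Suppose that $m_{st}=\infty$ and $v''\ne1$. Since $r$ is not a left descent of $v'$, the element $v''$ begins with $s$. Hence $w=rst\cdot srs\cdot z$, where neither $r$ nor $s$ is a left descent of $z$. Deleting the first letter of $v''$ leaves $rsr\cdot tsz$. The only left descent of $sz$ is $s$, and so the only left descent of $tsz$ is $t$. The new expression is thus reduced, a contradiction.

**Case 2:** $m_{rt}=3$.

Now $s$ and $t$ are both left descents of $rv''u$. If $m_{st}=2$, then $W$ is of type $A_3$ and $\ell(w)\geq6$, which gives type II. Otherwise, $W$ is of type $\tilde A_2$ and $w$ has the prefix $rstr\cdot sts$. By (1), a $W$-translate of $\Phi(w)$ contains the long line $-\alpha_s,\ \alpha_r+\alpha_t,\ \alpha_r+\alpha_t+\delta$ and the common partner $-\alpha_t$ of its points. So $\Phi(w)$ contains a long line $\lambda_0,\dots,\lambda_k$ with a common partner $e$.

The roots fall into six classes modulo $\delta$, and $\Phi(w)$ cannot meet two opposite classes. It therefore lies in the classes of $e$, $\lambda_0$ and $\lambda_0+e$. The first two classes cut out disjoint faces of the triangle, so its vertices are $e,\lambda_0,\lambda_k$. The roots in their cone are those listed in (IV). For $j>0$, the roots $j\delta\pm e$ are positive and are not inversions, which gives the stated arrows. ∎

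In types II, III and IV, some inversion lies in the interior of the triangle. In type I, all inversions lie on two of its sides, and every line with at least three points is consecutive in some root sequence. Inspection of the four types gives the following.

**Corollary 2.2.** *Let $W$ have any rank, and suppose that the rank three patterns of $w$ are weakly content maximal.*

(i) *Two inversion triples with the same highest root generate a pattern of type II.*

(ii) *If an interior point of a long line $L$ has a partner $e$, then $L$ and $e$ generate a pattern of type IV in which $L=\{\lambda_j\}$.*

(iii) *Suppose that a point of a long line $L$ is the highest root of a triple. Then the pattern they generate is of type IV with $L=\{\lambda_j+e\}$, or of type III with the point equal to $b+d$ or $b'+d$.*

(iv) *If two long lines meet, then either they generate a pattern of type III, or their common point is first on one and last on the other.* ∎

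## 3. A decomposition of the inversion set

Throughout this section, we assume that $w\neq1$ satisfies one of the following hypotheses.

(A) $w$ is content maximal and has no square.

(B) $w$ and its rank three patterns are weakly content maximal.

Put $R=\Phi(w)$. The set $\Delta$ of vertices is linearly independent. For $\gamma\in R$, let $\sigma(\gamma)\subseteq\Delta$ be the set of vertices occurring in its expansion. For $G\subseteq\Delta$, put $R_G=\{\gamma\in R:\sigma(\gamma)\subseteq G\}$.

A *cell* is a maximal set of the form $\sigma(\gamma)$. Cells will play the part of the blocks in the staircase diagrams of [19]. Two inversions are *linked* if they lie in $R_G$ for some cell $G$. Any two points of a line with at least three points are linked, as are any two points of a pattern of type II, III or IV.

An inversion can be split into two partners repeatedly until only indecomposable inversions remain. We call this a *resolution*, and we call the remaining inversions its *leaves*.

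**Lemma 3.1.** *Distinct leaves of a resolution have nonpositive product.*

*Proof.* Take a counterexample $\gamma$ with as few leaves as possible, and let $\beta\neq\beta'$ be leaves with $m=(\beta,\beta')>0$. Consider the resolutions of $\gamma$ with the same multiset of leaves. If the first step is $\gamma=\gamma_1+\gamma_2$ and $\beta$ is a leaf of $\gamma_1$, then minimality shows that $\beta'$ is a leaf of $\gamma_2$ only. Choose $\gamma_1$ with as few leaves as possible.

Suppose that $\gamma_1$ splits as $a+b$, with $\beta$ a leaf of $a$. By (2), either $a+\gamma_2$ or $b+\gamma_2$ is an inversion. The first contradicts the choice of $\gamma$, and the second contradicts the choice of $\gamma_1$. Hence $\gamma=\beta+y$ with $y\in R$. Likewise $\gamma=\beta'+y'$ with $y'\in R$, and these two triples are distinct because $m>0$.

Under (B), they lie in a pattern of type II. Then one of $\pm(\beta-\beta')$ is an inversion, contradicting indecomposability.

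Under (A), the leaves are vertices, and $\sigma(y)$ contains $\beta'$ but not $\beta$. Write $y=\beta'+g_1+\dots+g_r$, where the $g_i$ and all the partial sums are inversions and $r$ is minimal. By (2) and minimality, consecutive $g_i$ are orthogonal and can be interchanged. So the $g_i$ can be taken in any order, and they are pairwise orthogonal partners of $\beta'$. From $(\beta',\gamma)=1$ we get $r=m+1$. From $(\beta,y)=-1$ we then see that every $g_i$ is a partner of $\beta$.

Put $z=\beta'+g_1+\dots+g_{m-1}$. Then $(\beta,z)=1$, and the root $z-\beta$ has coordinates of both signs relative to $\Delta$. Thus $\beta,z,g_m,g_{m+1}$ form a square, a contradiction. ∎

The distinct leaves of $\gamma$ are therefore the simple roots of a subsystem whose positive roots all lie in $R$. This subsystem is finite and contains $\gamma$, so it is irreducible. We write $\Phi^+(B)$ for the positive system with simple roots $B$.

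Suppose that $G=\sigma(\gamma)$ is a cell and that the leaves of $\gamma$ are vertices. Then the span of $G$ is positive definite, so it contains no long line, and $R_G=\Phi^+(G)$. Such a cell will be called *finite*. If every indecomposable inversion is a vertex, as happens under (A), then all cells are finite and there are no long lines.

To describe the other cells, assume (B), and fix an indecomposable inversion $x$ that is not a vertex. It is an interior point of a long line.

**Lemma 3.2.** *Put $e_0=0$. The partners of $x$ can be numbered $e_1,\dots,e_p$, where $p\ge0$, so that:*

(i) *$e_l-e_{l'}\in R$ whenever $l'<l$;*

(ii) *if $g$ is a partner of $x+e_l$, then $e_l+g$ is a partner of $x$;*

(iii) *each $c_l=e_l-e_{l-1}$ is a vertex.*

*Proof.* Let $L$ be a long line with $x$ in its interior, and let $e\ne f$ be partners of $x$. By Corollary 2.2(ii), consecutive points of $L$ differ by a null vector $\delta$, and $L+e$ and $L+f$ are long lines. Moreover, $e+j\delta$ and $f+j\delta$ lie outside $\pm R$ for $j\ne0$.

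If $(e,f)=0$, then $e+\delta,\ x-\delta,\ f+\delta$ are simple roots of type $A_3$. The inversions in this subsystem are $x-\delta$, $x+e$, $x+f$ and $x+\delta+e+f$. All four are vertices of the pattern, contrary to (B). So $(e,f)\neq0$.

The product of the reflections in $x+e$ and $x+\delta+e$ now moves $x+f$ by a nonzero multiple of $\delta$. The pattern generated by $L+e$ and $x+f$ therefore contains the two disjoint long lines $L+e$ and $L+f$. It is of type IV, so $f-e\in\pm R$. Ordering the partners by height gives (i). Since no two partners of $x$ are orthogonal, (ii) follows from (2).

Note that $c_l$ is a partner of $x+e_{l-1}$. If $c_l=g+h$ were a triple, we could assume by (2) that $g$ is a partner of $x+e_{l-1}$. Then $e_{l-1}+g$ would be a partner of $x$ strictly between $e_{l-1}$ and $e_l$ in height, which is impossible.

Suppose that $c_l$ is interior to a long line. By Corollary 2.2(ii), every point $g$ of that line is a partner of $x+e_{l-1}$, so every $e_{l-1}+g$ is a partner of $x$. Two of these differ by a null vector, contradicting (i). ∎

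Let $L_0,\dots,L_q$ be the long lines with $x$ in their interior.

If $q=0$, write $L_0=(\lambda_0,\dots,\lambda_k)$ and put $Y_j=\{\lambda_j\}$.

If $q>0$, any two of the lines generate a pattern of type III. So $L_i=(y_i,x,z_i)$, with $y_i+z_i=mx$ for a fixed $m\geq2$. We number the lines so that $y_i-y_j\in R$ for $j<i$, and we put $d_i=y_i-y_{i-1}=z_{i-1}-z_i$. In this case we set $k=2$ and
$$(\lambda_0,\lambda_1,\lambda_2)=(y_0,x,z_q),\qquad Y_0=\{y_i\},\quad Y_1=\{x\},\quad Y_2=\{z_i\}.$$

In both cases, put $C=\{c_1,\dots,c_p,d_1,\dots,d_q\}$ and $G(x)=C\cup\{\lambda_0,\lambda_k\}$. We call the set $\{y+e_l:y\in Y_j,\ 0\le l\le p\}$ *layer* $j$, and we call $G(x)$ *layered*.

**Proposition 3.3.** *Every cell is finite or layered. Furthermore:*

(i) *$G=G(x)$ is a cell, and it is the only cell containing both $\lambda_0$ and $\lambda_k$;*

(ii) *$R_G$ is the disjoint union of $\Phi^+(C)$ and the layers, and the union of $\Phi^+(C)$ with layer $j$ is $\Phi^+(C\cup\{\lambda_j\})$;*

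(iii) *every root in layer $j$ has an arrow to every root in layer $j+1$.*

*Proof.* We first show that $G(x)$ consists of vertices. By Corollary 2.2(iv), neither $\lambda_0$ nor $\lambda_k$ is interior to a long line. Suppose that one of them is the highest root of a triple. By Corollary 2.2(iii), either $x$ is decomposable, or there is a long line through $x$ whose corresponding endpoint is lower. Both are impossible. The same corollary shows that all the $\lambda_j$ are indecomposable.

If $d_i$ were interior to a long line, then so would be $y_i=d_i+y_{i-1}$, contrary to Corollary 2.2(iv). Suppose that $d_i=g+h$ is a triple, where $g$ is a partner of $y_{i-1}$. Then
$$m(x,g)=(y_{i-1}+z_i+g+h,\ g)=(z_i,g)\in\{0,-1\}.$$
Hence $(z_i,g)=0$, and $h$ is a partner of $z_i$. Since $(y_{i-1}+g)+(z_i+h)=mx$, the root $y_{i-1}+g$ is an endpoint of some $L_j$. It is not $y_j$, by its height. It is not $z_j$, because $(y_{i-1},z_j)\geq m^2-2\geq2$. This contradiction shows that $d_i$ is a vertex.

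Thus $G(x)=\sigma(x+e_p)$. Each $e_l$ with $l>0$ is a partner of every point of every $L_i$, which determines the products among our roots:

- the $c_l$ and the $d_i$ form two mutually orthogonal chains of type $A$;
- every $\lambda_j$ is attached to $c_1$;
- $\lambda_0$ is attached to $d_1$, and $\lambda_k$ is attached to $d_q$;
- the remaining products between $C$ and the $\lambda_j$ vanish;
- the $\lambda_j$ have pairwise positive products.

Now let $\sigma(\gamma)$ be a cell, and suppose that $\gamma$ has a leaf $x'$ that is not a vertex. Then $\gamma$ is obtained from $x'$ by successively adding partners. Lemma 3.2(ii) gives $\sigma(\gamma)\subseteq G(x')$, so this cell is layered.

The only vertices of $G(x)$ with positive product are $\lambda_0$ and $\lambda_k$, and $\lambda_0$ is the earlier of the two in every root sequence. Suppose that $x'$ is an indecomposable nonvertex such that either $x'\in R_{G(x)}$ or $\lambda_0,\lambda_k\in G(x')$. Then $x'$ is interior to a long line beginning at $\lambda_0$. By Corollary 2.2(iv), that line is $L_0$, so $x'$ is one of the $\lambda_j$ and $G(x')=G(x)$. This proves (i).

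It also shows that the indecomposable elements of $R_G$ are the $\lambda_j$ and the elements of $C$. Part (ii) now follows from Lemma 3.1.

For (iii), let $y\in Y_j$ and $z\in Y_{j+1}$. These are consecutive points of some $L_i$. For $l\neq l'$, the lines $L_i+e_l$ and $L_i+e_{l'}$ are the two long lines of a pattern of type IV. Hence $y+e_l\to z+e_{l'}$ for all $l,l'$. ∎

We return to the assumption (A) or (B). A *peak* of a finite cell is its highest root. The *peaks* of a layered cell are the roots $\lambda_j+e_p$ with $0<j<k$. A peak $\theta$ of $G$ satisfies $\sigma(\theta)=G$ and has no partner.

If $y\in R_G$ is not a peak, then $R_G$ contains three consecutive points $y,y',c$ of a line such that either $y'=y+c$ with $c$ indecomposable, or $y'$ is a peak. Indeed, the first option is available unless $y$ is the highest root of layer $0$ or layer $k$. In that case, $y$ is an endpoint of one of the long lines $L_i+e_p$. We call $y'$ a *step* from $y$. Steps never shrink $\sigma(y)$, and repeated steps end at a peak.

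**Lemma 3.4.** *Let $y,y',c$ be consecutive points of a line. Suppose that $y\to z$ and that $y'$ and $z$ are not linked. Then either*

(i) *$y'\to z$; or*

(ii) *$(y,z)=1$, the root $c$ is a partner of $z$, and $y'\to z+c$.*

*Proof.* We first exclude $z\to y'$. Under (B), the pattern generated by $y,y',z$ is of type I. The given line is consecutive in some root sequence for this pattern, so $y\to z\to y'$ is impossible. Under (A), we have $y'=y+c$. Arrows increase height, so by symmetry they decrease $|\operatorname{ht}(w\,\cdot)|$. Again $y\to z\to y+c$ is impossible.

Thus (i) holds if $(y',z)>0$. Otherwise, write $y+c=ny'$. Since $(y,z)\geq1$ and $(c,z)\geq-1$, we must have $(y,z)=1$, $(c,z)=-1$ and $(y',z)=0$. Then $z-y$ is a positive root outside $R$, and $z+c=ny'+(z-y)$ lies between it and $y'$. Since $(y',z+c)=n>0$, we obtain $y'\to z+c$. ∎

**Proposition 3.5.** *The cells can be totally ordered so that $G\le G'$ whenever $y\in R_G$, $z\in R_{G'}$ and $y\to z$.*

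*Proof.* The peaks of a layered cell are the interior points of one line. By Lemma 3.4 and its symmetric form, if some peak of $G$ has an arrow to some peak of $G'\neq G$, then every peak of $G$ has an arrow to every peak of $G'$. Fix a root sequence, and order the cells by the positions of their first peaks. An arrow from a peak of $G$ to a peak of $G'\ne G$ then implies $G<G'$.

**Case 1:** $y$ and $z$ are not linked.

We show that, unless both are peaks, one or both of $y,z$ can be moved upwards within its cell so as to keep the arrow. Each move is a step or the addition of a partner, so the process ends at two peaks.

By symmetry, assume that $y$ is not a peak, and take a step $y,y',c$ in $R_G$. By Lemma 3.4, we can pass to $(y',z)$ or to $(y',z+c)$, unless alternative (ii) holds with $c\notin R_{G'}$. In that event $z$ has a partner, so it is not a peak, and we take a step $z,z',c'$ in $R_{G'}$. By symmetry, we can again proceed, unless $c'$ is a partner of $y$ and $c'\notin R_G$. We claim that these two obstructions cannot occur together.

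Under (A), $c$ and $c'$ would be distinct vertices. They are not partners, since otherwise $(y+c,c')=-2$. So $y,z,c,c'$ would form a square.

Under (B), write $y+c=ny'$, $z+c'=n'z'$ and $\rho=z-y$. Then
$$z+c=ny'+\rho,\qquad y+c'=n'z'-\rho.$$
The line through the unlinked points $y'$ and $z+c$ has no further point. Also $z'\neq z+c$, since $c\notin R_{G'}$. Hence $y'$, $z+c$ and $z'$ generate a pattern. Its root system contains $\rho$, so the pattern contains $y+c'$. It is of type I, because it contains unlinked points.

The relation
$$ny'+n'z'=(y+c')+(z+c)$$
shows that these four points form a convex quadrilateral. The pattern therefore consists of two lines with a common endpoint $o$, and each line contains two of the four points in addition to $o$. Points on the same line are linked, so the pairs are $\{y',y+c'\}$ and $\{z',z+c\}$. Comparing coefficients in the basis $y',z',o$ gives
$$y+c'=ny'+\kappa o,\qquad z+c=n'z'-\kappa o$$
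for some real $\kappa$. If $\kappa\le0$, then $\sigma(c')\subseteq\sigma(y')\subseteq G$. If $\kappa\ge0$, then $\sigma(c)\subseteq\sigma(z')\subseteq G'$. Either is a contradiction, and the claim follows.

**Case 2:** $y,z\in R_{G''}$ for some cell $G''$.

Since it contains an arrow, $G''$ is layered, and $y$ lies in an earlier layer than $z$. By symmetry, it suffices to show that $G\le G''$. Assume that $G\neq G''$. By Proposition 3.3(i), $R_G$ does not meet the layers $1,\dots,k-1$ of $G''$. So $y$ is in layer $0$.

Take steps from $y$ in $R_G$. They remain in layer $0$ as long as they remain in $R_{G''}$, and they eventually leave $R_{G''}$. We obtain a root $y_1$ in layer $0$ with a step $y'\notin R_{G''}$.

Let $\theta$ be the first peak of $G''$. Then $y_1\to\theta$, and $y'$ is not linked to $\theta$. Since $\theta$ has no partner, Lemma 3.4 gives $y'\to\theta$. Case 1 now yields $G<G''$. ∎

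**Proposition 3.6.** *Let $G$ be the last cell. There is a reduced product $w=vu$, where $J=\operatorname{supp}(u)$ omits exactly one element $s$ of $\operatorname{supp}(w)$ and $v\in W^J$, with the following properties. Here $K=\operatorname{supp}(v)$ and $K_0=K\setminus\{s\}$.*

(i) *$u$ satisfies the same hypothesis, (A) or (B), as $w$.*

(ii) *Every element of $K_0$ is a left descent of $u$.*

(iii) *If $G$ is finite, then $v=w_0(K)w_0(K_0)$.*

(iv) *If $G$ is layered, then $u$ maps the union of the layers $1,\dots,k$ onto $\Phi(v)$, and it maps $C\cup\{\lambda_0\}$ onto $\{-\alpha_r:r\in K_0\}$.*

*Proof.* By Proposition 3.5, an arrow that starts in $R_G$ ends in $R_G$. We first find a vertex $\beta\in G$ lying in no other cell. If $G$ is layered, we may take $\beta=\lambda_k$, because the last peak has an arrow to it.

Suppose that $G$ is finite, so that no arrow starts in $R_G$. We make the following observation.

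$(*)$ *If $d\in G\setminus G'$ is a partner of a vertex of a cell $G'$, then $a\to d$ for some $a\in G'$.*

Indeed, a peak of $G'$ has nonnegative product with $d$, and it is a positive combination of all the vertices of $G'$. So $(a,d)>0$ for some $a\in G'$. Two such vertices are joined by an arrow, which must end at $d$.

If $G$ meets no other cell, any of its vertices will do. Otherwise, regard $G$ as a Dynkin diagram. Among the connected components of the sets $G\cap G'$ with $G'\neq G$, choose one, $D\subseteq G\cap G'$, of maximal size. Let $\beta\in G\setminus D$ be adjacent to $D$, so that $\beta\notin G'$.

Suppose that $\beta$ lies in a cell $G''\ne G$, and let $D''$ be its component in $G\cap G''$. By maximality, $D''$ does not contain the connected set $D\cup\{\beta\}$. So some $d\in D\setminus G''$ is adjacent to $D''$. Applying $(*)$ to $\beta$ gives $G'\le G''$, and applying it to $d$ gives $G''\le G'$. This is impossible because $G'\neq G''$. Hence $\beta$ is as required.

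Put $F=R_{\Delta\setminus\{\beta\}}$ and $E=R\setminus F$. Then $E\subseteq R_G$, and in the layered case $E$ is the union of the layers $1,\dots,k$. No arrow goes from $E$ to $F$. Since $F$ is a face, it meets each line in the whole line, in nothing, or in one endpoint. For a line of the third kind, that endpoint must be the first point.

It follows that $F$ meets every rank two system in an inversion set. So $F=\Phi(u)$ for some $u$, and $w=vu$ with $\Phi(v)=uE$. We have $F=R\cap V_J$, where $V_J$ is a hyperplane in the span of $R$. This gives $v\in W^J$ and (i).

The set $E$ spans the same space as $G$. By (1), therefore,
$$uR_G=\Phi(v)\sqcup -N,\qquad\text{where}\quad N=\Phi(u^{-1})\cap V_{K_0}=-uR_{G\setminus\{\beta\}}.$$
The set $N$ is an inversion set spanning $V_{K_0}$. Its reflections thus generate $W_{K_0}$, and it contains a $W_{K_0}$-conjugate of each simple root of $K_0$. On the other hand, $N\cup-N$ is a root system. Hence $N=\Phi_{K_0}^+$, which proves (ii) and (iv).

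If $G$ is finite, the same reasoning gives $\pm uR_G=\Phi_K$. Then $\Phi(v)=\Phi_K^+\setminus\Phi_{K_0}^+$, which is (iii). ∎

## 4. Application to Schubert varieties

Let $X_w$ be the Schubert variety of $w$ in the full flag variety of the complex Kac–Moody group with Cartan matrix $(a_{st})$. For $v\in W^J$, let $X_v^J$ be the Schubert variety in the partial flag variety of type $J$. Put $P_v^J(t)=\sum t^{\ell(x)}$, the sum being over all $x\le v$ in $W^J$, and write $P_w=P_w^\emptyset$. The *Bruhat graph* of a subset of $W$ joins two elements that differ by a reflection. We use the following results.

- (Carrell–Peterson [4], [12, Chapter XII].) The variety $X_w$ is rationally smooth if and only if $P_w$ is symmetric, and this holds if and only if the Bruhat graph of $[1,w]$ is regular.
- (Deodhar's inequality; Dyer [7].) All degrees in that graph are at least $\ell(w)$.
- (Richmond–Slofstra [18, Theorem 3.3, Proposition 4.2].) Let $v\in W^J$ and $u\in W_J$, and suppose that $\operatorname{supp}(v)\cap J$ consists of left descents of $u$. Then $P_{vu}=P_v^JP_u$, and $X_{vu}$ is a locally trivial bundle over $X_v^J$ with fibre $X_u$.

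For finite groups, the next proposition follows from [3]; see also [1]. The comparison of degrees one plane at a time is also used by Gaetz and Gao [10].

**Proposition 4.1.** *If $X_w$ is rationally smooth, then $w$ satisfies* (B).

*Proof.* An element $y$ for which $P_y$ is symmetric is weakly content maximal, by Lemma 1.1. So it suffices to show that $P_{w_\Psi}$ is symmetric for each rank three pattern $w_\Psi$. By [6], the directed Bruhat graph on a coset of a reflection subgroup is isomorphic to that of the subgroup. Under this isomorphism, the intersection of the coset with $[1,w]$ becomes a lower ideal.

Consider first the dihedral subgroups given by planes. A finite lower ideal in a dihedral group is either principal, with regular graph, or has two maximal elements of the same length $k$. In the second case, the maximal elements have degree $k$, the elements they cover have degree $k+1$, and no degree is less than $k$.

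We claim that only principal ideals occur. Otherwise, among the maximal elements of the nonprincipal ideals, choose one, $y$, of greatest length in $W$. Let $x=ys_\beta$ be covered by $y$ in its ideal. The remaining edges at $x$ and at $y$ are partitioned according to the planes containing $\beta$. For each such plane, the ideal through $y$ is principal or has $y$ as a maximal element. So $x$ has at least as many edges as $y$ in every plane, and more in one of them. This contradicts regularity.

Now let $Z\subseteq W_\Psi$ be the ideal cut out by the coset $wW_\Psi$. Since $\Psi$ is full, the same partition into planes shows that adjacent elements of $Z$ have equal degree. Hence $Z$ is regular, of degree $\ell(w_\Psi)$. It contains $[1,w_\Psi]$, which is then regular by Deodhar's inequality. ∎

**Lemma 4.2.** *Suppose that the cell $G$ in Proposition 3.6 is layered. Then $P_v^J$ is symmetric. If $W$ is simply laced, then $p\ge1$.*

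*Proof.* Let $r_0$, $r_1,\dots,r_p$ and $r'_1,\dots,r'_q$ be the generators in $K_0$ corresponding to $\lambda_0$, the $c_l$ and the $d_i$. Put $r_{p+1}=s$. The root $\alpha_s$ comes first in every root sequence for $v$, and it has nonpositive product with the other simple roots. So $\alpha_s=u(\lambda_1+e_p)$.

This determines the diagram of $K$. If $p\ge1$, it is the cycle $r_0,r_1,\dots,r_{p+1}$ with the chain $r_1',\dots,r_q'$ attached at $r_0$, and all its edges are simple. If $p=0$, the cycle is replaced by an edge with $m_{r_0r_1}=\infty$. The last assertion follows.

**Case 1:** $q=0$.

Here $\ell(v)=k(p+1)$. If $p=0$, then $v$ lies in an infinite dihedral group and $P_v^J=1+t+\dots+t^k$.

If $p\ge1$, then $K$ is of type $\tilde A_{p+1}$. All products in $\Phi(v)$ are positive, so a reduced expression for $v$ has no adjacent commuting letters and no factor $iji$. It therefore winds round the cycle in one direction. Mitchell [16] showed that such an element, of length divisible by $p+1$, indexes a rationally smooth Schubert variety in the affine Grassmannian; see also [20, §2]. Hence $P_v^J$ is symmetric.

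**Case 2:** $q>0$.

Here $k=2$. The element $v_1=r_1\cdots r_{p+1}$ has the image of layer $1$ as its inversion set. The set $K'=K\setminus\{r_1\}$ is of type $A_{p+q+1}$, with its nodes in the order $r_2,\dots,r_{p+1},r_0,r_1',\dots,r_q'$.

The element $v_1^{-1}$ sends $\alpha_{r_{l+1}}$ to $\alpha_{r_l}$ for $1\le l\le p$, fixes each $\alpha_{r'_i}$, and sends $\alpha_{r_0}$ to $u(z_0+e_p)$. Comparison with layer $2$ gives
$$v=w_0(K')\,w_0(K'\setminus\{r_0\})\,v_1.$$
Moreover, $v_1$ is minimal in its double coset $W_{K'}v_1W_{K_0}$, and the stabiliser of $v_1W_{K_0}$ in $W_{K'}$ is $W_{K'\setminus\{r_0\}}$. So $vW_{K_0}$ is the top element of its $W_{K'}$-orbit.

Every coset strictly below $v_1W_{K_0}$ is represented by a proper suffix of $v_1$, and such a suffix lies in $W_{K'}$. The cosets below $vW_{K_0}$ therefore form exactly two $W_{K'}$-orbits, those of $W_{K_0}$ and $v_1W_{K_0}$. Put $n=p+q+2$. In terms of Gaussian binomial coefficients,
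$$P_v^J(t)=\binom np_t+t^{p+1}\binom n{p+1}_t=\binom{n+1}{p+1}_t,$$
which is symmetric. ∎

**Theorem 4.3.** *Let $W$ be the Weyl group of a symmetric generalized Cartan matrix, for example any simply laced Coxeter group, and let $w\in W$.*

(i) *$X_w$ is smooth if and only if $w$ is content maximal and has no square.*

(ii) *$X_w$ is rationally smooth if and only if $w$ and all its rank three patterns are weakly content maximal.*

*Proof.* We prove sufficiency by induction on $\#\operatorname{supp}(w)$, using the factorization $w=vu$ of Proposition 3.6. If the last cell is finite, then $X_v^J$ is a flag variety of finite type. Under (A) this is always the case, so $X_w$ is a bundle with smooth base and smooth fibre. Under (B), the polynomial $P_v^J$ is symmetric in all cases, by Lemma 4.2. Hence $P_w=P_v^JP_u$ is symmetric.

Necessity in (ii) is Proposition 4.1. Suppose now that $X_w$ is smooth, so that (B) holds. The group $H^2(X_w,\mathbb Z)$ has a basis $\{\varepsilon_s:s\in\operatorname{supp}(w)\}$. The Chevalley formula [12, Chapter XI] reads
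$$\varepsilon_s\cap[X_w]=\sum_{\beta\in\Delta}\beta_s\,[X_{ws_\beta}],$$
where $\beta_s$ is the coefficient of $\alpha_s$ in $\beta$. By Poincaré duality, the matrix $(\beta_s)$ is invertible over $\mathbb Z$. So every inversion has integer coordinates relative to $\Delta$.

In a layered cell, the $\lambda_k$-coordinate of $\lambda_1$ lies strictly between $0$ and $1$. There are therefore no layered cells. Every indecomposable inversion is a vertex, so $w$ is content maximal and has no long lines.

Finally, suppose that $y,z,c,c'$ is a square, and put $\rho=z-y\notin\pm R$. The line through $y+c$ and $z+c$ has only these two points, and $y+c'$ is not one of them. Indeed, $y+c'=z+c$ would make $z+c'$ a third point.

These three roots generate a pattern, whose root system contains $\rho$ and hence $z+c'$. The pattern is not of type II, since $\rho\notin\pm R$. It has no long lines, so it is of type I. As it contains the parallelogram $y+c,\ z+c,\ z+c',\ y+c'$, it consists of two triples with a common endpoint $o$, and the two ends of some side of the parallelogram differ by $\pm o$. Thus $\rho$ or $c-c'$ lies in $\pm R$, contrary to the definition of a square. ∎

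For finite groups, the following corollary is [11, Theorem 3.2].

**Corollary 4.4.** *Let $w$ be a freely braided element of any simply laced Coxeter group. The following are equivalent:*

(i) *$X_w$ is smooth;*

(ii) *$X_w$ is rationally smooth;*

(iii) *$\ell(w)-N(w)=\#\operatorname{supp}(w)$.*

*Proof.* We use [11, Propositions 2.2 and 2.3], neither of which assumes that $W$ is finite. The first states that the highest root of any inversion triple of $w$ is the highest root of a contractible one. Thus $H(w)=N(w)$, and (i) implies (iii) by Theorem 4.3.

The second provides a reduced expression for $w$ with $N(w)$ disjoint factors of the form $iji$. If (iii) holds, these factors and the remaining letters have pairwise disjoint supports. So $X_w$ is an iterated bundle of flag varieties, and (i) follows.

Suppose that $X_w$ is rationally smooth but singular. Then a layered last cell occurs at some stage of the induction in Theorem 4.3, and $p\geq1$ by Lemma 4.2. By Proposition 3.3, each of $\lambda_0+c_1$ and $\lambda_1+c_1$ is the highest root of just one triple of $w$. Both triples are then contractible, and both contain $c_1$. This contradicts free braidedness, so (ii) implies (i). The converse is clear. ∎

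**Remark 4.5.** Neither condition in Theorem 4.3(i) can be dropped, and the same is true in (ii). The permutation $45312$ is content maximal, but it has a square and contains the pattern $3412$. In type $D_4$ with central node $2$, the element $s_2s_1s_3s_4s_2$ has no inversion triples and its rank three patterns are content maximal, but it is not weakly content maximal.

When $W$ is finite, there are no long lines, so $H(w)=M(w)$. Content maximality is then equivalent to the factoriality of $X_w$, by Li–Rietsch–Yang [14, Theorem 5.3]. In this case the requirement that $z-y$ be a root can be omitted from Definition 1.2: if both diagonals of the 4-cycle were orthogonal pairs, then $y+z+c+c'$ would be a nonzero null vector.

**Remark 4.6.** Theorem 4.3(ii) does not extend to all Weyl groups. In type $B_3$, let $s$ be the generator attached to the short simple root. The element $w=w_0s$ covers exactly three elements, but
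$$P_w(t)=(1+t)(1+t+t^2)(1+t+t^2+2t^3+t^4+t^5)$$
is not symmetric. Further examples of this kind appear in [17, §4]. We have not decided whether, in an arbitrary Coxeter group, a weakly content maximal element whose rank three patterns are rationally smooth must itself be rationally smooth.

## References

[1] S. Billey and T. Braden, *Lower bounds for Kazhdan–Lusztig polynomials from patterns*, Transform. Groups 8 (2003), 321–332.

[2] S. Billey and A. Crites, *Pattern characterization of rationally smooth affine Schubert varieties of type A*, J. Algebra 361 (2012), 107–133.

[3] S. Billey and A. Postnikov, *Smoothness of Schubert varieties via patterns in root subsystems*, Adv. in Appl. Math. 34 (2005), 447–466.

[4] J. B. Carrell, *The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties*, Proc. Sympos. Pure Math. 56, Part 1 (1994), 53–61.

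[5] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990), 57–73.

[6] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991), 185–191.

[7] M. Dyer, *The nil Hecke ring and Deodhar's conjecture on Bruhat intervals*, Invent. Math. 111 (1993), 571–574.

[8] M. Dyer, *On the weak order of Coxeter groups*, Canad. J. Math. 71 (2019), 299–336.

[9] C. K. Fan, *Schubert varieties and short braidedness*, Transform. Groups 3 (1998), 51–56.

[10] C. Gaetz and Y. Gao, *Reflection subgroups and the Lookup Conjecture*, arXiv:2611.33572.

[11] R. M. Green and J. Losonczy, *Schubert varieties and free braidedness*, Transform. Groups 9 (2004), 327–336.

[12] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Progr. Math. 204, Birkhäuser, 2002.

[13] V. Lakshmibai and B. Sandhya, *Criterion for smoothness of Schubert varieties in Sl(n)/B*, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45–52.

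[14] C. Li, K. Rietsch and M. Yang, *An anticanonical perspective on G/P Schubert varieties*, arXiv:2506.18388.

[15] J. Losonczy, *Maximally clustered elements and Schubert varieties*, Ann. Comb. 11 (2007), 195–212.

[16] S. A. Mitchell, *A filtration of the loops on SU(n) by Schubert varieties*, Math. Z. 193 (1986), 347–362.

[17] E. Richmond and W. Slofstra, *Rationally smooth elements of Coxeter groups and triangle group avoidance*, J. Algebraic Combin. 39 (2014), 659–681.

[18] E. Richmond and W. Slofstra, *Billey–Postnikov decompositions and the fibre bundle structure of Schubert varieties*, Math. Ann. 366 (2016), 31–55.

[19] E. Richmond and W. Slofstra, *Staircase diagrams and enumeration of smooth Schubert varieties*, J. Combin. Theory Ser. A 150 (2017), 328–376.

[20] E. Richmond and W. Slofstra, *Smooth Schubert varieties in the affine flag variety of type $\tilde A$*, European J. Combin. 71 (2018), 125–138.
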